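# A short proof of the classification of unitary representations of the quantum "ax+b" group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowicka-Kudlicka proved that every unitary representation of the Woronowicz–Zakrzewski quantum "ax+b" group is given by one explicit formula involving the quantum exponential function $F_\hbar$. Her proof depends on a separate 35-page paper that solves an operator-valued exponential equation. We give a short proof in which that equation never arises. To show that every representation has the stated form, we use only the $\rho$-dependence of $F_\hbar(x,\rho)$ and the facts that $F_\hbar$ is continuous, has modulus one and equals $1$ at $x=0$. The proof also recovers the parameters of a representation by explicit formulas.

## 1. Known results and what is new

The quantum "ax+b" group was constructed by Woronowicz and Zakrzewski [WZ], using Woronowicz's function $F_\hbar$ [W2]. They showed that each triple $(c,d,\delta)$ of operators satisfying the defining relations of the group gives a unitary representation. Rowicka-Kudlicka [R1, Theorem 5.3] proved that there are no others.

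Her proof follows Woronowicz's method for quantum $E(2)$ [W1]. It splits off the factor containing $c$. Duality for $W^*$-crossed products then identifies the remaining factor with a measurable operator function, which is shown to satisfy an exponential equation. The main difficulty is to solve that equation. This is done in [R2], which builds on the theory of self-adjoint extensions and the scalar exponential equation in [W2]. Pusz and Sołtan [PS] use the same scheme for the quantum "az+b" group. I know of no other written proof for "ax+b". One could also approach the theorem through universal quantum groups [K, SW] and coamenability [BT], but this needs those theories and an identification of the dual $C^*$-algebra.

**What is new is the proof.** It uses no exponential equation, self-adjoint extension theory, crossed-product duality or description of the dual quantum group. It rests on two observations.

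1. In the natural $2\times2$ matrix form of $F_\hbar$, the transcendental part cancels from two quadratic expressions in the entries. These expressions recover $(d,\delta)$, and they pass to strong limits (§3).
2. Rescaling the representation identity exhibits the unknown factor as a strong limit of such matrices (§4).

The proof also gives uniqueness of $(c,d,\delta)$, and it needs no continuity assumption on the representation.

Two classical ideas lie behind it. Reading the representation identity as a unitary equivalence is Fell's absorption principle (see [BS, SW] for multiplicative unitaries), and following it by a limit is the usual amenability argument. Lemma 2 is modelled on the continuity theorems of Lévy and Trotter–Kato.

Apart from textbook operator theory, the only inputs are facts (F) and (W) below, which belong to the construction of the group. Fact (W) is used only for the direction already known from [WZ].

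## 2. Setting and statement

Let $\hbar=\pi/(2k+3)$ with $k\in\{0,1,2,\dots\}$, and put $p=\pi/\hbar$. Negative $\hbar$ is treated at the end of §5. For a strictly positive self-adjoint operator $c$, write $c_t=c^{it/\hbar}$. Spectral projections are written $\chi(\cdot)$.

All operator limits are strong. Products of bounded strongly convergent sequences converge strongly. If unitaries converge strongly to a unitary, so do their adjoints.

### Pairs and triples

A *pair* $(d,\delta)$ on a Hilbert space consists of self-adjoint operators such that
$$\delta^2=\chi(d\neq0),\qquad \delta\,\phi(d)=\phi(-d)\,\delta\quad\text{for all bounded Borel }\phi .$$
A *triple* $(c,d,\delta)$ consists of a pair and a strictly positive self-adjoint $c$ such that
$$c_t\,d\,c_t^*=e^td,\qquad c_t\,\delta\,c_t^*=\delta\qquad(t\in\mathbb R).$$
These are the $M$-pairs and $G$-triples of [R1].

The basic triple acts on $H=L^2(\mathbb R_+,dr/r;\mathbb C^2)$ by
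$$(a_t\xi)(r)=\xi(e^tr),\qquad b=\begin{pmatrix}r&0\\0&-r\end{pmatrix},\qquad \beta=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

**(S)** *Every triple with $\ker d=0$ is unitarily equivalent to a multiple of $(a,b,\beta)$.*

Indeed, $\delta$ identifies the positive and negative spectral subspaces of $d$, compatibly with $c$ and $|d|$. On the positive subspace we have $c_td^{is}c_t^*=e^{ist}d^{is}$, so the Stone–von Neumann theorem applies. In particular, nothing is lost by fixing this model for the generators of the group.

### The quantum exponential function

Put $x_-=\max(-x,0)$ and $\ell(s)=\log(1+s^{-2p})$. By definition [W2],
$$F_\hbar(x,\rho)=f(x)+\rho\,g(x),\qquad g(x)=i\,x_-^{\,p}f(x),$$
where $\rho=\pm1$ for $x<0$ and $\rho=0$ for $x\ge0$. Here $f(0)=1$ and
$$f(x)=\exp\Big(\frac1{2\pi i}\int_0^\infty\frac{\ell(s)\,ds}{s+x^{-1}+i0}\Big)\qquad(x\ne0).$$
In the notation of [W2, R1], $f(x)$ is $V_\theta(\log x)$ for $x>0$ and $V_\theta(\log|x|-\pi i)$ for $x<0$, with $\theta=2p$. We need only that $F_\hbar$ is continuous and of modulus one [W2], that is:

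**(F)** *$f$ is continuous on $\mathbb R$, $f(0)=1$, and $|f(x)|^2=(1+x_-^{2p})^{-1}$.*

This can also be read off from the integral. The exponent is imaginary for $x>0$, and by the Plemelj formula its real part is $-\ell(1/|x|)/2$ for $x<0$. It is continuous and tends to $0$ as $x\to0$, because $\ell$ is smooth and integrable and $\ell,\ell'$ vanish at infinity.

For a pair $(d,\delta)$ and a strictly positive $c$ on a Hilbert space $L$, define unitaries on $L\otimes H$ by
$$F(d,\delta)=F_\hbar\big(d\otimes b,\ (\delta\otimes\beta)\chi(d\otimes b<0)\big),\qquad E(c)=e^{\frac i\hbar\log c\otimes\log a},$$
$$U(c,d,\delta)=F(d,\delta)^*E(c).$$

Both factors are multiplication operators. In the spectral representation of $\log a$, which has Lebesgue spectrum $\mathbb R$, the operator $E(c)$ is multiplication by $s\mapsto c_s$. On $L\otimes H=L^2(\mathbb R_+,dr/r;L\oplus L)$, the operator $F(d,\delta)$ is multiplication by $r\mapsto\Phi(rd,\delta)$, where
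$$\Phi(d,\delta)=\begin{pmatrix}f(d)&g(d)\delta\\ g(-d)\delta&f(-d)\end{pmatrix}.\tag{1}$$
This matrix is unitary, since $|f|^2+|g|^2=1$ and $\bar fg$ is imaginary. By (F) and dominated convergence, $\Phi(rd,\delta)$ is strongly continuous in $r$ and tends to $1$ as $r\to0$. Consequently
$$(1\otimes a_{-n})\,F(d,\delta)\,(1\otimes a_{-n})^*=F(e^{-n}d,\delta)\longrightarrow1\qquad(n\to\infty).\tag{2}$$

A continuous function that vanishes almost everywhere vanishes everywhere. So in either representation we have:

**(C)** *A bounded strongly continuous operator function is determined by its multiplication operator. If that operator commutes with a constant operator $T$, then every value of the function commutes with $T$.*

### The quantum group

Put
$$\hat a=|b|^{-1},\qquad \hat b=e^{i\hbar/2}b^{-1}a,\qquad \hat\beta=(-1)^k\beta .$$
As a self-adjoint operator, $\hat b=(\operatorname{sgn}b)\,uau^*$ with $u=\exp\big(i(\log|b|)^2/2\hbar\big)$. We have $\hat a_ta\hat a_t^*=e^ta$, and $u$ commutes with $b$ and $\beta$. Hence $(\hat a,\hat b,\hat\beta)$ is a triple, and $\ker\hat b=0$. The multiplicative unitary of the group is
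$$W=U(\hat a,\hat b,\hat\beta).$$
The construction in [WZ] gives:

**(W)** *$W_{23}W_{12}=W_{12}W_{13}W_{23}$ and $W(a\otimes1)W^*=a\otimes a$.*

Let $B_0$ be the algebra of functions in $C_0([0,\infty),M_2(\mathbb C))$ that are scalar at $0$, acting on $H$ by multiplication. The $C^*$-algebra of the group is the crossed product
$$A=\overline{\operatorname{span}}\,\{x\,\phi(\log a):x\in B_0,\ \phi\in C_0(\mathbb R)\},$$
with comultiplication $\Delta(x)=W(x\otimes1)W^*$.

Write $\mathcal K(K)$ for the compact operators on a Hilbert space $K$, and $\mathcal M$ for the multiplier algebra. A *unitary representation* on $K$ is a unitary $V\in\mathcal M(\mathcal K(K)\otimes A)$ with $(\mathrm{id}\otimes\Delta)V=V_{12}V_{13}$, that is,
$$W_{23}V_{12}=V_{12}V_{13}W_{23}.\tag{R}$$

> **Theorem.** For a unitary $V$ on $K\otimes H$, the following are equivalent.
>
> (i) $V$ is a unitary representation of the quantum "ax+b" group.
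>
> (ii) $V$ satisfies (R).
>
> (iii) There is a triple $(c,d,\delta)$ on $K$ such that
> $$V=F_\hbar\big(d\otimes b,\ (\delta\otimes\beta)\chi(d\otimes b<0)\big)^*\,e^{\frac i\hbar\log c\otimes\log a}.$$
>
> The triple in (iii) is unique.

The equivalence of (i) and (iii) is the theorem of [R1]. The implication (i)⇒(ii) holds by definition.

## 3. Two lemmas on the matrix $\Phi$

For a $2\times2$ operator matrix $Y$, with rows and columns indexed by $+,-$, put
$$Z(Y)=Y_{++}^*Y_{++}-Y_{--}^*Y_{--},\qquad S(Y)=-i\,\big(Y_{++}^*Y_{+-}+Y_{--}^*Y_{-+}\big).$$
Both expressions are strongly continuous on the unitary group. Define also
$$z(x)=\frac{\operatorname{sgn}(x)\,|x|^{2p}}{1+|x|^{2p}},\qquad y(x)=\frac{|x|^p}{1+|x|^{2p}}.$$
The function $z$ is an odd homeomorphism of $\mathbb R$ onto $(-1,1)$. The function $y$ is even, bounded and continuous, and vanishes only at $0$.

**Lemma 1.** *If $(d,\delta)$ is a pair and $Y=\Phi(d,\delta)$, then*
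$$Z(Y)=z(d),\qquad S(Y)=\delta\,y(d).$$
*Hence $Y$ determines the pair: $d=z^{-1}(Z(Y))$ and $\delta=\operatorname{sgn}S(Y)$.*

*Proof.* By (F),
$$|f(x)|^2-|f(-x)|^2=z(x),\qquad (\bar fg)(x)+(\bar fg)(-x)=i\,y(x).$$
With (1) this gives the two identities, since $\delta$ commutes with $y(d)$. The support projection of $y(d)\ge0$ is $\delta^2$, so $\delta\,y(d)$ is the polar decomposition of $S(Y)$. ∎

**Lemma 2.** *Let $(d_n,\delta_n)$ be pairs on $L$. Suppose that for each $r>0$ the matrices $\Phi(rd_n,\delta_n)$ converge to a unitary $Y(r)$, and that $Y(r)\to1$ as $r\to0$. Then there is a pair $(d,\delta)$ on $L$ with $Y(r)=\Phi(rd,\delta)$ for all $r>0$.*

*Proof.* **Construction of $d$.** Put $Z_r=Z(Y(r))$. By Lemma 1, $z(rd_n)\to Z_r$, so $Z_r$ is a self-adjoint contraction. Since $Y(r)\to1$, we have $Z_r\to0$ as $r\to0$.

Now $z(rx)=m_r(z(x))$, where
$$m_r(v)=\frac{r^{2p}v}{1+(r^{2p}-1)|v|}$$
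is continuous on $[-1,1]$ and fixes $\pm1$. By polynomial approximation, continuous functions preserve strong limits of self-adjoint contractions. Thus $Z_r=m_r(Z_1)$.

If $Z_1\zeta=\pm\zeta$, it follows that $Z_r\zeta=\pm\zeta$ for all $r$, and letting $r\to0$ gives $\zeta=0$. So $\pm1$ are not eigenvalues of $Z_1$, and
$$d=z^{-1}(Z_1)$$
is a densely defined self-adjoint operator.

The function $v\mapsto(z^{-1}(v)-i)^{-1}$ extends continuously to $[-1,1]$, so $d_n\to d$ in the strong resolvent sense. Therefore [RS, Theorem VIII.20]
$$\phi(d_n)\to\phi(d)\quad\text{for every bounded continuous }\phi.\tag{3}$$

**Construction of $\delta$.** By Lemma 1, $\delta_ny(d_n)\to S:=S(Y(1))$. The operator $\delta_ny(d_n)$ is self-adjoint, has square $y(d_n)^2$, and anticommutes with $z(d_n)$. By (3), $S$ is self-adjoint, $S^2=y(d)^2$, and $S$ anticommutes with $z(d)$.

Put $\delta=\operatorname{sgn}S$. Then $S=\delta\,y(d)$ and $\delta^2=\chi(d\ne0)$. As a strong limit of odd polynomials in $S$, the operator $\delta$ anticommutes with $z(d)$. Since $z$ is an odd homeomorphism, $(d,\delta)$ is a pair.

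**Identification of the limit.** By (3),
$$\delta_n\,y(d)=\delta_n\big(y(d)-y(d_n)\big)+\delta_ny(d_n)\longrightarrow\delta\,y(d).$$
So $\delta_n\to\delta$ on the closure of the range of $y(d)$, which is $(\ker d)^\perp$. This subspace contains the range of $g(\mp rd)$, because $g(0)=0$. Using (3) again,
$$f(\pm rd_n)\to f(\pm rd),\qquad g(\pm rd_n)\delta_n=\delta_n\,g(\mp rd_n)\to\delta\,g(\mp rd)=g(\pm rd)\delta .$$
Thus $\Phi(rd_n,\delta_n)\to\Phi(rd,\delta)$. ∎

## 4. Proof of (ii)⇒(iii) and of uniqueness

Let $V$ satisfy (R). On $L=K\otimes H$ consider the triple
$$(c',d',\delta')=V^*\,(1\otimes\hat a,\ 1\otimes\hat b,\ 1\otimes\hat\beta)\,V .$$
Equation (R) says that $V_{13}W_{23}=V_{12}^*W_{23}V_{12}=U(c',d',\delta')$. Therefore
$$V_{13}=F(d',\delta')^*\;E(c')E(1\otimes\hat a)^*\;F(1\otimes\hat b,1\otimes\hat\beta).\tag{4}$$
The left side is *trivial on leg 2*, meaning that it commutes with every bounded operator acting on the second tensor factor alone.

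**Step 1: finding $c$.** Conjugate (4) by $1\otimes1\otimes a_{-n}$ and let $n\to\infty$. The left side stays trivial on leg 2. On the right, the two factors $E$ are unchanged, and the two factors $F$ tend to $1$ by (2). Hence $E(c')E(1\otimes\hat a)^*$ is trivial on leg 2.

By (C), so is $c'_s(1\otimes\hat a_s)^*$ for every $s$. Thus $c'_s=w(s)\otimes\hat a_s$ for unitaries $w(s)$ on $K$. This identity shows that $w$ is a strongly continuous one-parameter group. By Stone's theorem, $w(s)=c_s$ for a strictly positive $c$ on $K$. So
$$c'=c\otimes\hat a,\qquad E(c')E(1\otimes\hat a)^*=E(c)_{13}.$$

**Step 2: the remaining factor.** The relation $a_tba_t^*=e^tb$ and the spectral theorem for $c$ give $E(c)(1\otimes b)E(c)^*=c\otimes b$. Also, $E(c)$ commutes with $1\otimes\beta$. Moving $E(c)_{13}$ to the right in (4) and taking adjoints, we obtain
$$\big(E(c)V^*\big)_{13}=F(c\otimes\hat b,1\otimes\hat\beta)^*\,F(d',\delta').\tag{5}$$
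This operator is multiplication by the strongly continuous unitary function
$$Y(r)=\Phi(r\,c\otimes\hat b,\,1\otimes\hat\beta)^*\;\Phi(rd',\delta'),\tag{6}$$
and $Y(r)\to1$ as $r\to0$. By (5) and (C), each $Y(r)$ is trivial on leg 2.

Both $(c',d',\delta')$ and $(c',c\otimes\hat b,1\otimes\hat\beta)$ are triples. Conjugating (6) entrywise by $c'_t$ therefore gives
$$(c_t\otimes\hat a_t)\,Y(r)\,(c_t\otimes\hat a_t)^*=Y(e^tr).\tag{7}$$

**Step 3: finding $d$ and $\delta$.** Put
$$(d_n,\delta_n)=(1\otimes\hat a_{-n})\,(d',\delta')\,(1\otimes\hat a_{-n})^*.$$
Conjugation by $1\otimes\hat a_{-n}$ fixes $Y(r)$ and $1\otimes\hat\beta$, and multiplies $c\otimes\hat b$ by $e^{-n}$. So (6) yields
$$\Phi(rd_n,\delta_n)=\Phi(e^{-n}r\,c\otimes\hat b,\,1\otimes\hat\beta)\;Y(r)\longrightarrow Y(r).$$
By Lemma 2, $Y(r)=\Phi(rd'',\delta'')$ for a pair $(d'',\delta'')$ on $K\otimes H$. The entries of $Y(1)$ are trivial on leg 2, so the formulas of Lemma 1 show that $(d'',\delta'')=(d\otimes1,\delta\otimes1)$ for a pair $(d,\delta)$ on $K$.

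Equation (5) now reads $E(c)V^*=F(d,\delta)$, that is, $V=U(c,d,\delta)$. Equation (7) at $r=1$ reads
$$\Phi(c_tdc_t^*,\ c_t\delta c_t^*)=\Phi(e^td,\ \delta).$$
By Lemma 1, $c_tdc_t^*=e^td$ and $c_t\delta c_t^*=\delta$. So $(c,d,\delta)$ is a triple, which proves (iii).

**Uniqueness.** Suppose $V=U(c,d,\delta)$. By (2),
$$E(c)=\lim_{n\to\infty}(1\otimes a_{-n})\,V\,(1\otimes a_{-n})^*.$$
By (C), this determines $c$, and then $E(c)V^*=F(d,\delta)$ determines $\Phi(d,\delta)$. Lemma 1 recovers $d$ and $\delta$. ∎

## 5. Proof of (iii)⇒(i)

This direction is due to [WZ]. We derive it from (W) for completeness. Let $V=U(c,d,\delta)$ for a triple on $K$.

**Equation (R).** The construction $U$ respects direct sums and unitary equivalence of triples, and (R) holds for a direct sum exactly when it holds for each summand. Since $\ker d$ reduces the triple, it suffices to treat two cases.

If $d=0$, then $V=E(c)$. The identity $W(a\otimes1)W^*=a\otimes a$ gives $W_{23}E(c)_{12}W_{23}^*=E(c)_{12}E(c)_{13}$, which is (R).

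Suppose $\ker d=0$. The pentagon equation in (W) says that (R) holds for $U(\hat a,\hat b,\hat\beta)$. By (S), this is a nonzero multiple of $U(a,b,\beta)$. So (R) holds for $U(a,b,\beta)$, and by (S) again it holds for $V$.

**The multiplier condition.** The function $r\mapsto\Phi(rd,\delta)$ is unitary and strongly continuous on $[0,\infty)$, and equals $1$ at $r=0$. It is therefore a multiplier of
$$\mathcal K(K)\otimes B_0=\big\{x\in C_0\big([0,\infty),\mathcal K(K)\otimes M_2(\mathbb C)\big):x(0)\in\mathcal K(K)\otimes1\big\}.$$
Likewise, $s\mapsto c_s$ is a multiplier of $\mathcal K(K)\otimes C_0(\mathbb R)$. The canonical maps of $B_0$ and $C_0(\mathbb R)$ into the multiplier algebra of the crossed product $A$ are nondegenerate. Hence $F(d,\delta)$ and $E(c)$ lie in $\mathcal M(\mathcal K(K)\otimes A)$, and so does $V$. ∎

**Negative $\hbar$.** For $\hbar=-\pi/(2k+3)$ the integral defining $V_\theta$ diverges, and $F_\hbar$ is to be read as $\overline{F_{-\hbar}}$. Conjugation by antiunitary involutions of $H$ and $K$ turns triples for $-\hbar$ into triples for $\hbar$. It carries $U(c,d,\delta)$, $W$, $A$ and equation (R) to their counterparts for $\hbar$. So the theorem holds for both signs.
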